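\documentclass[10pt]{article}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{Self-similar shock formation for 1d fractal Burgers equation by the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<\alpha<1/3$ we give a short proof of the theorem of Chickering, Moreno-Vasquez, and Pandya that
\[
\partial_tu+u\partial_xu+(-\Delta)^\alpha u=0
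\]
forms an asymptotically self-similar $C^{1/3}$ point shock from an open set of data in $H^6$. The suprema of $-\partial_xu$ and $\partial_x^3u$ obey a closed pair of differential inequalities, which gives the blowup and its length scale. One explicit barrier then localizes the singularity, and one almost conserved quantity identifies the profile, with a rate of convergence. No energy estimate is needed beyond local existence.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the first singularity of the \emph{fractal Burgers equation}
\begin{equation}\label{eq:fb}
\partial_tu+u\partial_xu+Lu=0,\qquad L=(-\Delta)^\alpha,\qquad x\in\R .
\end{equation}
Here $L$ is the Fourier multiplier with symbol $|k|^{2\alpha}$. For $0<\alpha<1/2$ and $f\in H^2(\R)$ it is given by the absolutely convergent integral
\begin{equation}\label{eq:L}
Lf(x)=C_\alpha\int_\R\frac{f(x)-f(x+z)}{|z|^{1+2\alpha}}\,dz,\qquad C_\alpha>0 .
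\end{equation}
In particular $Lf\geq0$ at a maximum point of $f$; see \cite{CC}.

\subsection{Earlier Work on Fractal Burgers Equation}
Gradient blowup for $\alpha<1/2$ was proved by Alibaud, Droniou, and Vovelle \cite{ADV}, by Kiselev, Nazarov, and Shterenberg \cite{KNS}, and by Dong, Du, and Li \cite{DDL}. For $\alpha<1/3$, Chickering, Moreno-Vasquez, and Pandya \cite{CMP} described a stable singularity modeled on the self-similar shock of the inviscid equation. Oh and Pasqualotto \cite{OP} described the same regime independently, as part of a theory that also covers dispersive terms and unstable profiles.

Both proofs are bootstrap arguments in modulated self-similar variables, in the line of Buckmaster, Shkoller, and Vicol \cite{BSV2,BSV3} and Yang \cite{Y}. The proof in \cite{CMP} propagates more than a dozen coupled bounds over three spatial regions, using energy estimates and escape estimates for trajectories. The proof in \cite{OP} combines Lagrangian estimates with weighted $L^2$ estimates and commutator bounds. Recent work on related nonlocal equations \cite{SW2,KKS} also proceeds by a bootstrap in self-similar variables.

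\subsection{Maximum Principles, Modulation, and Wave Breaking}
An older route to blowup is a Riccati inequality for the minimal slope. It goes back to Seliger \cite{S} and to Constantin and Escher \cite{CE}. For singular kernels the nonlocal term has to be controlled by higher derivatives. Hur \cite{H} estimates derivatives of all orders, while Saut and Wang \cite{SW1} interpolate against $\norm{\partial_x^3u}_{L^2}$; see also \cite{BNR}. These arguments prove that a wave breaks, but do not give the shape of the singularity. We show that for \eqref{eq:fb} this route leads to the full description.

Several other ingredients are borrowed. The modulation variables are those of \cite{BSV2,BSV3,Y,CMP}, and so is the idea of identifying the profile by transporting a Taylor expansion outward. Estimating the solution without subtracting the profile, and closing the fourth derivative by interpolation, appear in \cite{OP}. First-contact arguments for \eqref{eq:fb} are familiar from \cite{KNS}, and time-dependent comparison functions that absorb integrable errors are used in \cite{KKS}.

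\subsection{Summary of the Present Proof}
\begin{theorem}[Informal statement]
Let $0<\alpha<1/3$. A steep, nondegenerate initial front forms a shock at a single point, at a time and place that can be computed. The shock is asymptotically a self-similar Burgers shock, has H\"older exponent exactly $1/3$, and is stable in $H^6$.
\end{theorem}
The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:open}. The proof has three steps, each completed before the next begins.

\paragraph{A sign.} The equation for $\partial_x^3u$ has the source term $-3(\partial_x^2u)^2$, which can be discarded if one wants only an \emph{upper} bound. An upper bound is enough to control $L\partial_xu$ at a minimum of $\partial_xu$. Hence $m=\sup(-\partial_xu)$ and $K=\sup\partial_x^3u$ satisfy
\[
\dot m\geq m^2-c_0K^\alpha m^{1-\alpha},\qquad \dot K\leq4mK .
\]
This system gives blowup and the self-similar bounds on the derivatives (Section \ref{sec:max}).

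\paragraph{A barrier.} For the inviscid equation, the reciprocal of a negative slope approaches zero at unit speed along characteristics, and characteristics in the front approach its center $\xi(t)$. A lower bound $-1/\partial_xu\geq1/m+a|x-\xi|^{2/3}$ therefore persists. The dissipation is paid for by letting $a$ decrease (Section \ref{sec:barrier}).

\paragraph{A conserved quantity.} The Burgers profile is the root of a cubic. Evaluated on the solution, that cubic is almost constant along characteristics, and this gives the convergence (Section \ref{sec:proof}).

\medskip
We are not aware of an earlier use of the first two devices for this problem. Both rely on the positivity of the kernel in \eqref{eq:L}, so the method does not recover the dispersive results of \cite{OP}. The only fact about \eqref{eq:fb} that we quote is local well-posedness.

\section{Self-Similar Variables, Initial Data, and Statement of Theorem}
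Fix $0<\alpha<1/3$ and $M\geq1$, and put
\[
\gamma=1-3\alpha\in(0,1).
\]
We write $\norm{\cdot}$ for the supremum norm in space, and $\jb{y}=(1+y^2)^{1/2}$. Positive constants $c,C$, and those implied by $\lesssim$, depend only on $\alpha$ and $M$. The parameter $\ep\in(0,1)$ is small in terms of $\alpha$ and $M$. The datum $u_0\in H^6(\R)$ is prescribed at $t=-\ep$, and $u$ is the maximal solution on $[-\ep,T_*)$ from Lemma \ref{lem:lwp}.

\subsection{The Self-Similar Variables}
Define
\[
m(t)=\sup_x\bigl(-\partial_xu(x,t)\bigr),\qquad\theta(t)=\frac1{m(t)},\qquad\tau(t)=t+\theta(t).
\]
When $\partial_xu(\cdot,t)$ has exactly one minimum point, we call it $\xi(t)$ and set $\kappa(t)=u(\xi(t),t)$ and
\begin{equation}\label{eq:W}
y=\frac{x-\xi(t)}{\theta^{3/2}},\qquad s=-\log\theta,\qquad u(x,t)=\kappa(t)+\theta^{1/2}W(y,s).
\end{equation}
Then $W=0$, $\partial_yW=-1$ and $\partial_y^2W=0$ at $y=0$, so these are the variables of \cite{CMP}. For $\nu>0$, the Burgers profile $\Psi_\nu(y)$ is the real root of
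\begin{equation}\label{eq:Psi}
y+\Psi_\nu+\frac\nu6\Psi_\nu^3=0,
\end{equation}
and $\Psi=\Psi_6$.

\subsection{Assumptions on the Initial Data}
Let
\[
G(\rho,\theta)=\min\bigl\{\rho^2/\theta^2,\ |\rho|^{2/3},\ 1\bigr\}.
\]
We call $u_0\in H^6(\R)$ \emph{$(M,\ep)$-admissible} if
\begin{subequations}\label{eq:data}
\begin{gather}
u_0'(0)=-\norm{u_0'}=-\ep^{-1},\label{eq:d1}\\
\norm{u_0}\leq M,\qquad\norm{u_0^{(4)}}\leq M\ep^{-11/2},\label{eq:d2}\\
-u_0'(x)\leq\frac1{\ep+M^{-1}G(x,\ep)}\quad\text{for all }x\in\R.\label{eq:d3}
\end{gather}
\end{subequations}
By \eqref{eq:d3}, the origin is the only minimum point of $u_0'$. Expanding both sides of \eqref{eq:d3} to second order there gives
\begin{equation}\label{eq:n0}
\ep^4u_0'''(0)\geq2/M .
\end{equation}
Appendix \ref{app:data} checks that, for $M$ large, the data of \cite{CMP} are admissible. It also gives a compactly supported example $\ep^{1/2}\eta(x)\Psi(\ep^{-3/2}x)$.

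\subsection{Main Theorem}
\begin{theorem}\label{thm:main}
There is $\ep_0(\alpha,M)>0$ such that the following holds for $\ep<\ep_0$ and every $(M,\ep)$-admissible $u_0$. The time $T_*$ is finite and $|u|\leq M$. For each $t<T_*$ the slope $\partial_xu(\cdot,t)$ has exactly one minimum point. The functions $\tau,\xi,\kappa$ are $C^1$, and as $t\to T_*$ we have $\tau\to T_*$ and $\xi\to x_*$ for some $x_*\in\R$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $u\in C([-\ep,\overline T];H^6(\R))\subset C([-\ep,\overline T];C^5(\R))$ for every $\overline T<T_*$.
\item The gradient blows up only at $x_*$. More precisely,
\[
-C\bigl(1+|x-\xi(t)|^{-2/3}\bigr)\leq\partial_xu(x,t)\leq\sup u_0'.
\]
\item The blowup time and location are given by \eqref{eq:formulas}, and
\[
|T_*|\leq C\ep^{1+\gamma}<\tfrac34\ep^{8\gamma/9},\qquad|x_*|\leq4\ep\max\{1,\norm{u_0}\}\leq4M\ep .
\]
\item For all $t<T_*$,
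\[
\frac1{T_*-t}<-\partial_xu(\xi(t),t)=\norm{\partial_xu(\cdot,t)}\leq\frac{1+C(T_*-t)^\gamma}{T_*-t}\leq\frac2{T_*-t}.
\]
\item The limit $\nu=\lim_{s\to\infty}\partial_y^3W(0,s)$ exists, is positive, and equals $\ep^4u_0'''(0)+O(\ep^\gamma)$. For all large $s$ and all $y\in\R$,
\begin{equation}\label{eq:rate}
|W(y,s)-\Psi_\nu(y)|\lesssim e^{-\gamma s/6}\jb{y}^4 .
\end{equation}
Also $\norm{\jb{y}^{-p}(W-\Psi_\nu)}\to0$ as $s\to\infty$ for every $p>1/3$.
\item The solution is bounded in $C^{1/3}(\R)$ on $[-\ep,T_*)$ and converges locally uniformly to a function $u(\cdot,T_*)\in C^{1/3}(\R)$. The exponent is sharp:
\begin{equation}\label{eq:cusp}
\lim_{x\to x_*}\frac{u(x,T_*)-u(x_*,T_*)}{(x-x_*)^{1/3}}=-\Bigl(\frac6\nu\Bigr)^{1/3}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:open}
For $M$ large and $\ep$ small, the conclusions of Theorem \ref{thm:main} hold for all data in a nonempty open subset of $H^6(\R)$.
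\end{corollary}

These statements correspond item by item to Theorem 2.1 and its corollary in the arXiv version of \cite{CMP}. Two formulas printed there cannot hold literally, and we have corrected them.

First, item (iv) is printed with the constants $\frac12$ and $1$ in place of $1$ and $2$. By \eqref{eq:mdot} below, every nonzero solution has $\dot m<m^2$, so blowup at $T_*$ forces $m>1/(T_*-t)$. The inequality on which the proof in \cite{CMP} rests is $\frac12\leq(\tau-t)/(T_*-t)\leq1$, and this gives the constants $1$ and $2$.

Second, item (v) is printed with an unweighted $L^\infty$ norm, while the argument in \cite{CMP} concerns fixed $y$. Since $W(\cdot,s)$ is bounded and $|\Psi_\nu|$ grows like $|y|^{1/3}$, the norm $\norm{\jb y^{-p}(W-\Psi_\nu)}$ cannot tend to zero for any $p\leq1/3$. The range of $p$ in (v) is thus the largest possible.

\section{Maximum Principles: Blowup and Global Bounds}\label{sec:max}
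Let $D=\partial_t+u\partial_x$, so that $(D+L)u=0$. Differentiation gives
\begin{subequations}
\begin{align}
(D+L)\partial_xu&=-(\partial_xu)^2,\label{eq:u1}\\
(D+L)\partial_x^2u&=-3\partial_xu\,\partial_x^2u,\label{eq:u2}\\
(D+L)\partial_x^3u&=-4\partial_xu\,\partial_x^3u-3(\partial_x^2u)^2,\label{eq:u3}\\
(D+L)\partial_x^4u&=-5\partial_xu\,\partial_x^4u-10\partial_x^2u\,\partial_x^3u.\label{eq:u4}
\end{align}
\end{subequations}
We apply the maximum principle, Lemma \ref{lem:max}, to these equations. In this section, relations between time derivatives hold almost everywhere. The cases of $\pm u$ and $\partial_xu$ give
\begin{equation}\label{eq:easy}
\norm{u}\leq\norm{u_0}\leq M,\qquad\partial_xu\leq\sup u_0'\leq\ep^{-1}.
\end{equation}

\subsection{A Closed Pair of Inequalities}
Put $K(t)=\sup_x\partial_x^3u(x,t)$, with no absolute value.

\begin{lemma}[Blowup]\label{lem:blowup}
We have $T_*\leq\ep/2$ and $m=\norm{\partial_xu}$, and $\theta$ decreases from $\ep$ to $0$ on $[-\ep,T_*)$. Moreover
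\begin{gather}
K\lesssim\theta^{-4},\qquad0<\dot\tau=1+\dot\theta\leq\min\{\tfrac13,C\theta^\gamma\},\label{eq:tau}\\
\exp\int_{t_1}^{t_2}m\,dt\leq2\,\frac{\theta(t_1)}{\theta(t_2)}\qquad(t_1\leq t_2<T_*).\label{eq:factor}
\end{gather}
\end{lemma}

\begin{proof}
Note that $K>0$ whenever $m>0$, by \eqref{eq:landau}. Set
\[
\delta=c_0K^\alpha m^{-1-\alpha},\qquad c_0=C_\alpha\int_\R\frac{\min\{z^2/2,3\}}{|z|^{1+2\alpha}}\,dz .
\]
Two applications of \eqref{eq:landau} give $\norm{u_0'''}^3\leq64\norm{u_0'}\norm{u_0^{(4)}}^2$. Hence $K(-\ep)\lesssim\ep^{-4}$ and $\delta(-\ep)\lesssim\ep^\gamma$. For small $\ep$ there is therefore a largest interval $I=[-\ep,T)$, with $-\ep<T\leq T_*$, on which $m>1/(2\ep)$ and $\delta<\gamma/3$.

Let $\bar x$ be any minimum point of $\partial_xu(\cdot,t)$. Lemma \ref{lem:max}, applied to \eqref{eq:u1} and \eqref{eq:u3}, gives
\begin{equation}\label{eq:mdot}
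\dot m=m^2+L\partial_xu(\bar x)<m^2,\qquad\dot K\leq4mK .
\end{equation}
The first inequality is strict because $\partial_xu$ is not constant. For $t\in I$, Taylor's formula and \eqref{eq:easy} show that
\[
0\leq\partial_xu(\bar x+z)-\partial_xu(\bar x)\leq\min\{Kz^2/2,\ 3m\}.
\]
Inserting this in \eqref{eq:L} and rescaling $z$ by $(m/K)^{1/2}$, we get $-L\partial_xu(\bar x)\leq c_0K^\alpha m^{1-\alpha}=\delta m^2$. Thus on $I$
\begin{equation}\label{eq:system}
\dot m\geq(1-\delta)m^2,\qquad
\frac{\dot\delta}\delta\leq\bigl[4\alpha-(1+\alpha)(1-\delta)\bigr]m=\bigl[(1+\alpha)\delta-\gamma\bigr]m\leq-\frac\gamma2m .
\end{equation}
So $m$ increases and $\delta$ decreases, and $T=T_*$ by continuity. Since $m\geq1/\ep$, \eqref{eq:easy} gives $m=\norm{\partial_xu}$.

In terms of $\theta$ we have shown that $0<1+\dot\theta\leq\delta<1/3$. As $\theta$ is positive, $T_*+\ep\leq3\ep/2$, and Lemma \ref{lem:lwp} then forces $\theta\to0$. The second inequality in \eqref{eq:system} gives
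\[
\int_I\delta m\,dt\leq\frac2\gamma\delta(-\ep)<\frac23<\log2 .
\]
The first gives $m\leq\dot m/m+\delta m$, and \eqref{eq:factor} follows by integration. Finally, \eqref{eq:mdot} and \eqref{eq:factor} yield $K\leq16K(-\ep)(\ep/\theta)^4\lesssim\theta^{-4}$, whence $\delta\lesssim\theta^\gamma$.
\end{proof}

Since $\frac23\leq-\dot\theta\leq1$, time integrals may be estimated by using $\theta$ as the variable of integration. For instance $\int_t^{T_*}\theta^{p-1}dt'\leq\frac3{2p}\theta(t)^p$ when $p>0$. We do this below without comment.

\subsection{Bounds on the Derivatives}
\begin{lemma}\label{lem:derivs}
On $[-\ep,T_*)$,
\[
\norm{\partial_x^ku}\lesssim\theta^{(1-3k)/2}\quad(1\leq k\leq4),\qquad
\norm{L\partial_x^ku}\lesssim\theta^{(1-3k)/2+\gamma-1}\quad(1\leq k\leq3).
\]
\end{lemma}

\begin{proof}
The case $k=1$ of the first bound is known. By \eqref{eq:landau}, $\norm{\partial_x^2u}^2\leq4mK\lesssim\theta^{-5}$. Put $N=\norm{\partial_x^4u}^{1/2}>0$, so that $\norm{\partial_x^3u}\leq2\norm{\partial_x^2u}^{1/2}N$, again by \eqref{eq:landau}. Lemma \ref{lem:max} for $\pm\partial_x^4u$ and \eqref{eq:u4} give
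\[
\dot N\leq\tfrac52mN+10\norm{\partial_x^2u}^{3/2}\leq\tfrac52mN+C\theta^{-15/4}.
\]
By Gr\"onwall's inequality, \eqref{eq:factor} and \eqref{eq:d2},
\[
N(t)\lesssim\theta(t)^{-5/2}\Bigl(\ep^{-1/4}+\int_{-\ep}^t\theta^{-5/4}\,dt'\Bigr)\lesssim\theta(t)^{-11/4}.
\]
This settles $k=4$, and hence $k=3$. The bounds on $L\partial_x^ku$ follow from \eqref{eq:interp}, because $-3\alpha=\gamma-1$.
\end{proof}

\section{The Barrier: Localizing the Singularity}\label{sec:barrier}
We now show that the shape condition \eqref{eq:d3} persists. Call a time $t\in[-\ep,T_*)$ \emph{regular} if $\partial_xu(\cdot,t)$ has exactly one minimum point $\xi(t)$ and
\[
n(t):=\theta^4\,\partial_x^3u(\xi(t),t)>1/M .
\]
The initial time is regular by \eqref{eq:n0}. The map $t\mapsto\partial_xu(\cdot,t)$ is continuous into $C_0(\R)$, so at times near a regular time $t_0$ all minimum points lie near $\xi(t_0)$. By the implicit function theorem for $\partial_x^2u=0$, the regular times form a relatively open set, on which $\xi$ is $C^1$. So are $\kappa$, $\theta=-1/\partial_xu(\xi,t)$, and $n$.

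Let $[-\ep,T_1)$ be the largest initial interval of regular times. We work on this interval, and prove in Lemma \ref{lem:shape} that $T_1=T_*$. Write
\[
w=-\partial_xu,\qquad\rho=x-\xi(t).
\]

\subsection{Modulation Variables}
Differentiate the identity $\partial_x^2u(\xi,t)=0$ and the definition of $n$, using \eqref{eq:u2} and \eqref{eq:u3}. With all functions evaluated at $\xi$, this gives
\begin{equation}\label{eq:modid}
\dot\xi-\kappa=\frac{\theta^4}nL\partial_x^2u,\qquad
\dot n=\frac{4\dot\tau}\theta n+\theta^4\bigl[(\dot\xi-\kappa)\partial_x^4u-L\partial_x^3u\bigr].
\end{equation}
Since $1/M<n\lesssim1$, Lemma \ref{lem:derivs} and \eqref{eq:tau} imply
\begin{equation}\label{eq:mod}
|\dot\xi-\kappa|\lesssim\theta^{\gamma+1/2},\qquad|\dot n|\lesssim\theta^{\gamma-1}.
\end{equation}
Thus $|n(t)-n(-\ep)|\lesssim\ep^\gamma$. For small $\ep$ it follows from \eqref{eq:n0} and \eqref{eq:easy} that
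\begin{equation}\label{eq:nlow}
n\geq\frac3{2M},\qquad|\dot\xi|\leq\norm{u_0}+1 .
\end{equation}

\subsection{Taylor Region}
Because $\norm{\partial_x^4u}\lesssim\theta^{-11/2}$, there is $h=h(\alpha,M)\in(0,1/2]$ such that $\partial_x^3u\geq1/(2M\theta^4)$ for $|\rho|\leq2h\theta^{3/2}$. Taylor's formula at $\xi$ gives
\begin{equation}\label{eq:core}
w\leq\frac1\theta-\frac{\rho^2}{4M\theta^4}\leq\frac1{\theta+(4M)^{-1}G(\rho,\theta)}\qquad\text{for }|\rho|\leq2h\theta^{3/2}.
\end{equation}
The second inequality uses $1/(A+B)\geq1/A-B/A^2$ and $G\leq\rho^2/\theta^2$.

\subsection{Outside the Taylor Region}
Let $\Omega=\{(x,t):-\ep\leq t<T_1,\ |\rho|\geq h\theta^{3/2}\}$, which overlaps the Taylor region. The weight
\[
g(\rho)=\frac{|\rho|^{2/3}}{1+|\rho|^{2/3}}
\]
lies between $\frac12\min\{|\rho|^{2/3},1\}$ and $\min\{|\rho|^{2/3},1\}$, and satisfies
\begin{equation}\label{eq:g}
0\leq\rho g'(\rho)\leq g(\rho),\qquad g(r\rho)\geq\min\{1,|r|^{2/3}\}\,g(\rho).
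\end{equation}
In $\Omega$ we have $|\rho|^{2/3}\geq h^{2/3}\theta$ and $\rho^2/\theta^2\geq h^{4/3}|\rho|^{2/3}$. Therefore
\begin{equation}\label{eq:Omega}
\theta\lesssim g\quad\text{and}\quad h^2g\leq G\leq2g\qquad\text{in }\Omega .
\end{equation}

\begin{lemma}[Barrier]\label{lem:barrier}
There is $c>0$ such that $w\leq1/(\theta+cg(\rho))$ in $\Omega$.
\end{lemma}

\begin{proof}
For a constant $C_1=C_1(\alpha,M)$ chosen below, define $a(t)$ by
\[
\dot a=-\ep^{-1}a-C_1\theta^{\gamma-1},\qquad a(-\ep)=a_0:=\frac{h^2}{5M}.
\]
The time interval is shorter than $2\ep$, so $a\geq e^{-2}a_0-CC_1\ep^\gamma$. For small $\ep$ we thus have $a_0/10\leq a\leq a_0<1$. It suffices to show that
\[
wb<1\ \text{ in }\Omega,\qquad\text{where }b=\theta+a\,g(\rho).
\]
By \eqref{eq:Omega}, $ag<G/(4M)$ in $\Omega$. So the claim holds at $t=-\ep$ by \eqref{eq:d3}, and for $h\theta^{3/2}\leq|\rho|\leq2h\theta^{3/2}$ by \eqref{eq:core}. It also holds for large $|x|$, locally uniformly in $t$, because $b\leq2$ and $w$ vanishes at infinity.

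Suppose that the claim fails. Then it first fails at some $(x_0,t_0)$ with $t_0>-\ep$ and $|\rho_0|>2h\theta^{3/2}$, where $\rho_0=x_0-\xi(t_0)$. At time $t_0$ we have $wb\leq1$ in $\Omega$, with equality at $x_0$. Since $(x_0,t_0)$ is an interior point of $\Omega$, we have $D(wb)\geq0$ there. By \eqref{eq:u1}, $Dw=w^2-Lw$. So at this point
\begin{equation}\label{eq:contact}
0\leq b\,D(wb)=\dot\tau+\dot a\,g+a\,g'(\rho_0)(u-\dot\xi)-b^2Lw .
\end{equation}

We bound the terms on the right. First, $\dot\tau\lesssim\theta^\gamma\lesssim\theta^{\gamma-1}g$ by \eqref{eq:tau} and \eqref{eq:Omega}. Next, $(u-\kappa)/\rho_0\leq\ep^{-1}$ by \eqref{eq:easy}, and $|\kappa-\dot\xi|/|\rho_0|\lesssim\theta^{\gamma-1}$ by \eqref{eq:mod}. With \eqref{eq:g} this gives
\[
a\,g'(\rho_0)(u-\dot\xi)\leq\bigl(\ep^{-1}a+C\theta^{\gamma-1}\bigr)g .
\]

For the nonlocal term, fix $t=t_0$ and write $x=\xi+r\rho_0$. By \eqref{eq:g},
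\[
1/b(x)\leq\max\{1,|r|^{-2/3}\}\,w(x_0).
\]
If $|r|\geq1/2$, then $(x,t_0)\in\Omega$ and $w(x)\leq1/b(x)$. If $|r|<1/2$, we still have $w(x)\leq2/b(x)$, because $w\leq1/\theta$ and $b\leq2\theta$ outside $\Omega$. In that case $|r|^{-2/3}>3/2$, so $2|r|^{-2/3}-1\leq4(|r|^{-2/3}-1)$. Hence for all $r\neq0$
\[
w(x)-w(x_0)\leq4\bigl(|r|^{-2/3}-1\bigr)_+\,w(x_0).
\]
Now \eqref{eq:L} and \eqref{eq:Omega} give, at $x_0$,
\[
-b^2Lw\leq4C_\alpha\,b\,|\rho_0|^{-2\alpha}\int_{-1}^1\frac{|r|^{-2/3}-1}{(1-r)^{1+2\alpha}}\,dr\lesssim\theta^{-3\alpha}g=\theta^{\gamma-1}g .
\]
The integral converges at $r=1$ because $2\alpha<1$.

Substituting these three bounds and the equation for $a$ in \eqref{eq:contact}, we obtain $0\leq(C-C_1)\theta^{\gamma-1}g$, with $C$ independent of $C_1$. The choice $C_1=C+1$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:shape}
Every time in $[-\ep,T_*)$ is regular, and for all $x\in\R$
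\begin{equation}\label{eq:shape}
-\partial_xu(x,t)\leq\frac1{\theta+c\,G(x-\xi(t),\theta)}.
\end{equation}
\end{lemma}

\begin{proof}
For $t<T_1$, \eqref{eq:shape} follows from \eqref{eq:core}, \eqref{eq:Omega} and Lemma \ref{lem:barrier}. Suppose that $T_1<T_*$. By \eqref{eq:nlow}, $\xi$ has a limit at $T_1$, and both \eqref{eq:shape} and $n\geq3/(2M)$ pass to the limit. Since $G>0$ for $\rho\neq0$, the time $T_1$ is regular. The regular times form an open set, so this contradicts the definition of $T_1$.
\end{proof}

\section{Proof of Theorem}\label{sec:proof}
All estimates of Section \ref{sec:barrier} now hold on $[-\ep,T_*)$. By \eqref{eq:mod} and \eqref{eq:nlow}, the limits $x_*=\lim\xi(t)$ and $\nu=\lim n(t)>0$ exist as $t\to T_*$, and
\begin{equation}\label{eq:nu}
|n(t)-\nu|\lesssim\theta^\gamma .
\end{equation}
Since $\theta(t)=\int_t^{T_*}(1-\dot\tau)\,dt'$, the bound \eqref{eq:tau} also gives
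\begin{equation}\label{eq:thetaT}
(1-C\theta^\gamma)(T_*-t)\leq\theta<T_*-t .
\end{equation}

\subsection{H\"older Bounds}\label{sec:holder}
One of $\theta$ and $\rho^2/\theta^2$ is at least $|\rho|^{2/3}$. So \eqref{eq:shape} and \eqref{eq:easy} imply
\begin{equation}\label{eq:slope}
-C\bigl(1+|\rho|^{-2/3}\bigr)\leq\partial_xu\leq\sup u_0'.
\end{equation}
Integrate this over intervals of length at most $1$, and use $|u|\leq M$ for longer ones. The result is
\begin{equation}\label{eq:holder}
|u(x+z,t)-u(x,t)|\lesssim(1+\sup u_0')\,|z|^{1/3}.
\end{equation}
The same increment is at most $|z|/\theta$. Taking a geometric mean, with weight $3\alpha/2$ on the latter bound, shows that it is at most $C_\ep\min\{\theta^{-3\alpha/2}|z|^{1/3+\alpha},1\}$. Here $C_\ep$ may depend on $\ep$ but not on $t$. As $1/3+\alpha>2\alpha$, \eqref{eq:L} gives
\begin{equation}\label{eq:Lu}
\norm{Lu}\leq C_\ep\theta^{-3\alpha/2}=C_\ep\theta^{(\gamma-1)/2}.
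\end{equation}
For fixed $x\neq x_*$, \eqref{eq:slope} and \eqref{eq:Lu} show that $\partial_tu=-u\partial_xu-Lu$ is integrable up to $T_*$, so $u(x,t)$ has a limit. By the equicontinuity \eqref{eq:holder}, $u(\cdot,t)$ converges locally uniformly on $\R$, and its limit $u(\cdot,T_*)$ satisfies \eqref{eq:holder}.

\subsection{Asymptotic Convergence to the Burgers Profile}\label{sec:conv}
Put $v=u-\kappa=\theta^{1/2}W$ and
\[
R=\rho+\theta v+\frac n6v^3=\theta^{3/2}\Bigl(y+W+\frac n6W^3\Bigr).
\]
We show that $R$ is small near $y=0$, that it is almost constant along characteristics, and that characteristics come from near $y=0$.

\paragraph{Taylor expansion.} We have $|W|\leq|y|$, and $\partial_y^2W$ and $\partial_y^4W$ are bounded by Lemma \ref{lem:derivs}. Hence $|y+W-\frac n6y^3|\lesssim y^4$ and $|y^3+W^3|\leq3y^2|y+W|\lesssim y^4$. So for all $y$
\begin{equation}\label{eq:Rtaylor}
|R|\lesssim\theta^{3/2}y^4 .
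\end{equation}

\paragraph{Almost conservation.} Let $X(t)$ be a characteristic, $\dot X=u(X,t)$, and evaluate $\rho,y,v,R$ along it. Then
\begin{equation}\label{eq:char}
\dot\rho=v+\kappa-\dot\xi,\qquad\dot v=Lu(\xi)-Lu(X)+\frac{\dot\xi-\kappa}\theta .
\end{equation}
Lemma \ref{lem:derivs} and \eqref{eq:mod} give $|\dot v|\leq\norm{L\partial_xu}\,|\rho|+C\theta^{\gamma-1/2}\lesssim\theta^{\gamma-1/2}\jb y$. Differentiating $R$, we find
\[
\dot R=(\kappa-\dot\xi)+\dot\tau v+\Bigl(\theta+\frac n2v^2\Bigr)\dot v+\frac{\dot n}6v^3 .
\]
By \eqref{eq:tau}, \eqref{eq:mod} and $|v|\leq\theta^{1/2}|y|$, it follows that
\begin{equation}\label{eq:Rdot}
|\dot R|\lesssim\theta^{\gamma+1/2}\jb y^3 .
\end{equation}

\paragraph{Trajectories.} Fix $t_2<T_*$ and $y_2\in\R$, write $\theta_2=\theta(t_2)$, and take the characteristic with $y(t_2)=y_2$. By \eqref{eq:char}, $|\dot\rho|\leq m|\rho|+C\theta^{\gamma+1/2}$. For $t\leq t_2$, Gr\"onwall's inequality backward in time and \eqref{eq:factor} give
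\[
|\rho(t)|\lesssim\theta(t)\Bigl(\frac{|\rho(t_2)|}{\theta_2}+\int_t^{t_2}\theta^{\gamma-1/2}\,dt'\Bigr).
\]
After division by $\theta(t)^{3/2}$ this becomes
\begin{equation}\label{eq:back}
|y(t)|\lesssim\bigl(\theta_2/\theta(t)\bigr)^{1/2}|y_2|+\theta(t)^\gamma\lesssim\jb{y_2}.
\end{equation}

\paragraph{Conclusion.} Let $t_1\leq t_2$ and $\theta_1=\theta(t_1)$. Use \eqref{eq:Rtaylor} at $t_1$, integrate \eqref{eq:Rdot} from $t_1$ to $t_2$, and apply \eqref{eq:back} in both:
\[
|R(t_2)|\lesssim\theta_1^{3/2}\Bigl(\frac{\theta_2^2}{\theta_1^2}+\theta_1^\gamma\Bigr)\jb{y_2}^4 .
\]
If $\theta_2\leq\ep^{3/2}$, we may choose $t_1$ with $\theta_1=\theta_2^{1-\gamma/3}\in[\theta_2,\ep]$. Then
\[
\theta_2^{-3/2}|R(t_2)|\lesssim\bigl(\theta_2^{\gamma/6}+\theta_2^{\gamma/2-\gamma^2/3}\bigr)\jb{y_2}^4\lesssim\theta_2^{\gamma/6}\jb{y_2}^4 .
\]
The map $q\mapsto q+\frac\nu6q^3$ has derivative at least $1$. Therefore, by \eqref{eq:Psi} and \eqref{eq:nu},
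\[
|W-\Psi_\nu|\leq\Bigl|y+W+\frac\nu6W^3\Bigr|\lesssim\theta^{\gamma/6}\jb y^4\qquad\text{whenever }\theta\leq\ep^{3/2}.
\]
This is \eqref{eq:rate}.

\subsection{Proof of Theorem \ref{thm:main}}
The assertions preceding the list are contained in \eqref{eq:easy}, Lemmas \ref{lem:blowup} and \ref{lem:shape}, and the first lines of this section.
\begin{enumerate}[label=(\roman*)]
\item \textbf{(Regularity before $T_*$).} This is Lemma \ref{lem:lwp} and Sobolev embedding.

\item \textbf{(One blowup point).} The inequality is \eqref{eq:slope}. Since $\xi(t)\to x_*$, it bounds $\partial_xu$ up to time $T_*$ outside any neighborhood of $x_*$.

\item \textbf{(Time and location).} Both $\tau$ and $\xi$ vanish at $t=-\ep$. Integrating $\dot\tau$ and $\dot\xi$, given by \eqref{eq:mdot} and \eqref{eq:modid}, we obtain
\begin{equation}\label{eq:formulas}
T_*=-\int_{-\ep}^{T_*}\theta^2\,L\partial_xu(\xi,t)\,dt,\qquad
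x_*=\int_{-\ep}^{T_*}\Bigl(u+\frac{L\partial_x^2u}{\partial_x^3u}\Bigr)(\xi,t)\,dt .
\end{equation}
These are the identities by which \cite{CMP} computes $T_*$ and $x_*$. By \eqref{eq:tau} and \eqref{eq:nlow} they give $0<T_*\lesssim\ep^{1+\gamma}$ and $|x_*|\leq\frac32\ep(\norm{u_0}+1)$, which imply (iii) for small $\ep$.

\item \textbf{(Blowup rate).} We have $-\partial_xu(\xi,t)=\norm{\partial_xu}=1/\theta$. Now use \eqref{eq:thetaT} and $T_*-t\leq3\ep/2$.

\item \textbf{(Convergence).} Since $\partial_y^3W(0,s)=n(t)$, the claims about $\nu$ follow from \eqref{eq:nu}. Section \ref{sec:conv} proves \eqref{eq:rate}, so $W\to\Psi_\nu$ locally uniformly. By \eqref{eq:holder} and \eqref{eq:Psi}, $|W|+|\Psi_\nu|\leq C_\ep|y|^{1/3}$. The weighted convergence for $p>1/3$ follows.

\item \textbf{(The cusp).} After Section \ref{sec:holder}, only \eqref{eq:cusp} remains. Fix $y_2=\pm1$, put $\psi=\Psi_\nu(y_2)$, and follow the characteristic with $y(t_2)=y_2$ forward in time. By \eqref{eq:char}, \eqref{eq:mod} and \eqref{eq:Lu}, $|\dot v|\leq C_\ep\theta^{(\gamma-1)/2}$. So as $t_2\to T_*$ we have $v=\theta_2^{1/2}(\psi+o(1))$ uniformly on $[t_2,T_*]$. Integrating $\dot\rho$ and using \eqref{eq:thetaT},
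\[
X(T_*)-x_*=\theta_2^{3/2}\bigl(y_2+\psi+o(1)\bigr)=-\Bigl(\frac\nu6+o(1)\Bigr)v(T_*)^3,
\]
where $v(T_*)=u(X(T_*),T_*)-u(x_*,T_*)$. The endpoint $X(T_*)$ is continuous in $t_2$, because $X(t)$ is so for each $t<T_*$ and $|\dot X|\leq M$. As $t_2\to T_*$ it tends to $x_*$ from the side given by the sign of $y_2$. It therefore sweeps out a one-sided neighborhood of $x_*$, and \eqref{eq:cusp} follows.\qed
\end{enumerate}

\subsection{Proof of Corollary \ref{cor:open}}
Let $u_0$ be $(M,\ep)$-admissible, with $\ep<\ep_0(\alpha,2M)$ and $\sup u_0'<1/\ep$. The example in Appendix \ref{app:data} qualifies. Let $\tilde u_0$ be close to $u_0$ in $H^6$, hence in $W^{5,\infty}$. Choose a minimum point $x_0$ of $\tilde u_0'$ and put $\tilde\ep=-1/\tilde u_0'(x_0)$. Then $x_0\to0$ and $\tilde\ep\to\ep$ as $\tilde u_0\to u_0$.

We claim that $\tilde u_0(x_0+\cdot)$ is $(2M,\tilde\ep)$-admissible once $\tilde u_0$ is close enough to $u_0$. Conditions \eqref{eq:d1} and \eqref{eq:d2} are immediate. By \eqref{eq:n0} there is $r>0$, depending only on $u_0$, such that $\tilde u_0'''(x_0+x)\geq M^{-1}\tilde\ep^{-4}$ for $|x|\leq r$. Taylor's formula, used as in \eqref{eq:core}, gives \eqref{eq:d3} for these $x$. For $|x|\geq r$, the function $G(x,\ep)$ lies between a positive constant and $1$. Replacing $M$ by $2M$ thus raises the right side of \eqref{eq:d3} by at least a fixed amount, which absorbs the uniformly small changes in both sides.

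Theorem \ref{thm:main} now applies after a translation by $x_0$ in space and by $\tilde\ep-\ep$ in time. These shifts are arbitrarily small, and (iii) was proved with room to spare. So all conclusions hold near $u_0$, with $2M$ in place of $M$.\qed

\appendix
\section{Toolbox}
\begin{lemma}[Local well-posedness]\label{lem:lwp}
For $u_0\in H^6(\R)$, equation \eqref{eq:fb} has a unique maximal solution $u\in C([-\ep,T_*);H^6)\cap C^1([-\ep,T_*);H^5)$ with $u(\cdot,-\ep)=u_0$. If $T_*<\infty$, then $\norm{\partial_xu}$ is unbounded on $[-\ep,T_*)$.
\end{lemma}
This is the classical local theory for quasilinear equations \cite{K}, and it is also the starting point of \cite{CMP,OP}; see \cite{KNS,DDL} for \eqref{eq:fb}. The last assertion follows from the usual inequality $\frac d{dt}\norm u_{H^6}^2\leq C\norm{\partial_xu}\,\norm u_{H^6}^2$, in which $L$ is dropped because its symbol is nonnegative.

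The next lemma is the standard way to differentiate a supremum; compare \cite{CE,CC}.

\begin{lemma}[Maximum principle]\label{lem:max}
Let $f=\pm\partial_x^ku$ with $0\leq k\leq4$, and let $F(t)=\sup_xf(x,t)$. Then $F$ is nonnegative and locally Lipschitz. For almost every $t$, either $F=\dot F=0$, or the supremum is attained and at every maximum point $\bar x$
\[
\dot F(t)=Df(\bar x,t)\leq(D+L)f(\bar x,t).
\]
\end{lemma}
\begin{proof}
We have $f\in C_tH^2\cap C^1_tH^1$. So $f$ is $C^1$ in $(x,t)$, and $t\mapsto f(\cdot,t)$ is $C^1$ into $C_0(\R)$. Hence $F$ is nonnegative and locally Lipschitz. Let $t>-\ep$ be a point where $F$ is differentiable. If $F(t)=0$, then $t$ minimizes $F$ and $\dot F(t)=0$. Otherwise the supremum is attained. For a maximum point $\bar x$, the function $F-f(\bar x,\cdot)$ is nonnegative and vanishes at $t$, so $\dot F(t)=\partial_tf(\bar x,t)$. Finally, $\partial_xf=0$ and $Lf\geq0$ at $\bar x$.
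\end{proof}

\begin{lemma}[Interpolation]
If $f\in C^2(\R)$ is bounded and $f''$ is bounded above, then the one-sided Landau inequality holds:
\begin{equation}\label{eq:landau}
\norm{f'}^2\leq4\norm f\,\sup f''.
\end{equation}
If $f\in H^2(\R)$, then
\begin{equation}\label{eq:interp}
\norm{Lf}\lesssim\norm f^{1-2\alpha}\norm{f'}^{2\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
By Taylor's formula, $2\norm f+zf'(x)+\frac12z^2\sup f''\geq0$ for all $z$. The discriminant is therefore nonpositive, which is \eqref{eq:landau}. For \eqref{eq:interp}, insert $|f(x)-f(x+z)|\leq\min\{2\norm f,\norm{f'}|z|\}$ in \eqref{eq:L}.
\end{proof}

\section{Admissible Data Built from the Burgers Profile}\label{app:data}
From $y=-\Psi-\Psi^3$ we read off
\begin{equation}\label{eq:Psiprops}
|\Psi|\leq|y|^{1/3},\qquad\frac\Psi y=-\frac1{1+\Psi^2},\qquad\Psi'=-\frac1{1+3\Psi^2},\qquad|\Psi^{(k)}|\leq C_k\jb y^{1/3-k}.
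\end{equation}
For the last bound, note by induction that $\Psi^{(k)}$ is a rational function of $\Psi$, of degree at most $1-3k$, with no real poles.

Write $u_0(x)=u_0(0)+\ep^{1/2}W_0(\ep^{-3/2}x)$, and let $M_0$ denote the large constant of \cite{CMP}. The data used there satisfy \eqref{eq:d1} and, among other conditions,
\begin{equation}\label{eq:CMPdata}
\norm{u_0}\leq M_0,\quad W_0'''(0)\geq5,\quad\norm{W_0^{(6)}}_{L^2}\leq M_0,\quad|W_0'|\leq|\Psi'|+2\ep^{\gamma/2}\jb y^{-2/3}+\ep .
\end{equation}
(Where \cite{CMP} bounds $|u_0|$ and $|u_0'|$ in terms of $\Psi$ and $\Psi'$, these must be read as $|\Psi|$ and $|\Psi'|$.)

\begin{lemma}\label{lem:data}
Given $M_0$, there is $M$ such that for all small $\ep$, every $u_0\in H^6(\R)$ satisfying \eqref{eq:d1} and \eqref{eq:CMPdata} is $(M,\ep)$-admissible.
\end{lemma}
\begin{proof}
In this proof constants depend only on $M_0$. The Gagliardo--Nirenberg inequality gives
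\[
\norm{W_0^{(4)}}\leq C\norm{W_0'}^{1/3}\norm{W_0^{(6)}}_{L^2}^{2/3}\leq C,
\]
so \eqref{eq:d2} holds for large $M$. Condition \eqref{eq:d3} reads
\[
-W_0'(y)\bigl(1+M^{-1}\min\{y^2,|y|^{2/3},\ep^{-1}\}\bigr)\leq1 .
\]
There is $r=r(M_0)>0$ such that $W_0'''\geq2$ for $|y|\leq r$. For such $y$ we have $-W_0'\leq1-y^2$, which suffices. For $|y|\geq r$ and small $\ep$, \eqref{eq:Psiprops} and \eqref{eq:CMPdata} give $|W_0'|\leq1-c$ and $|W_0'|\min\{|y|^{2/3},\ep^{-1}\}\leq C$. So any $M\geq C/c$ suffices there.
\end{proof}

\paragraph{An example.} Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[4,\infty)$, with $-\frac13\leq\chi'\leq0$. Put $\eta(x)=\chi(\log|x|)$, with $\eta(0)=1$, and
\[
u_0(x)=\ep^{1/2}\eta(x)\Psi(\ep^{-3/2}x)\in C_c^\infty(\R).
\]
Then $W_0=\Psi$ for $|y|\leq\ep^{-3/2}$, and $|W_0|\leq|\Psi|$ everywhere. By \eqref{eq:Psiprops}, $\norm{u_0}\leq e^{4/3}$, and $|W_0^{(k)}|\leq C_k\jb y^{1/3-k}$ uniformly in $\ep$. Furthermore
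\[
W_0'=-\frac{\eta(x)}{1+3\Psi^2}+\frac{|x\eta'(x)|}{1+\Psi^2},\qquad|x\eta'(x)|\leq\frac13 .
\]
The two terms have opposite signs, and each has size at most $|\Psi'|$. Hence
\[
|W_0'|\leq|\Psi'|,\qquad\sup W_0'\leq\tfrac13,\qquad\norm{W_0'}_{L^2}^2\leq\norm{\Psi'}_{L^2}^2=\pi/\sqrt3 .
\]
So for a large $M_0$ independent of $\ep$, this datum satisfies the hypotheses of \cite[Theorem 2.1]{CMP}, as well as \eqref{eq:d1} and \eqref{eq:CMPdata}. It is admissible by Lemma \ref{lem:data}.

\end{document}
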